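\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Res}{\mathscr{R}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\step}[1]{\par\smallskip\noindent$\vartriangleright$ \textbf{#1}\ }

\begin{document}

\title[Visco-Energetic solutions for damage]{Visco-Energetic solutions to rate-independent damage:\\ all gradient exponents and a sharp threshold for the viscous correction}
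\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Visco-Energetic (VE) solutions to a rate-independent damage model in dimension $d$, with a $W^{1,r}$-gradient regularization and the viscous correction $\mu\|z-z'\|_{L^q}^\gamma$. For $\gamma=q$, existence was known when $r>d$. We prove that the time-incremental scheme converges to VE solutions for all $r>1$ and $q>1$, with no additional assumption on the elastic energy.

We also find the optimal power $\gamma$, in a range of exponents that contains every case in which $W^{1,r}$ embeds compactly into $L^q$. Let $\alpha=\min\{2,r/(r-1)\}$. In that range, VE solutions exist for all admissible data if and only if $\gamma\ge q(d+\alpha)/(q\alpha+d)$.
\end{abstract}
\maketitle

\noindent\textbf{Keywords:} Rate-independent systems, Visco-Energetic solutions, damage, $r$-Laplacian, non-existence.

\section{Introduction}

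This paper is concerned with \emph{Visco-Energetic} solutions to a model for rate-independent damage. The state of a body $\Omega\subset\R^d$ is described by the displacement $u$ and by a damage variable $z\in[0,1]$, with $z=1$ for the sound material. Formally, the evolution is governed by
\begin{equation}\label{pde}
\begin{aligned}
&-\operatorname{div}\D_eW(x,\varepsilon(u+w_\D),z)=f,\\
&\partial \mathrm R(x,\dot z)-\Delta_rz+\partial I_{[0,1]}(z)+\D_zW(x,\varepsilon(u+w_\D),z)\ni0 .
\end{aligned}
\end{equation}
Here $W$ is the elastic energy density, $w_\D$ is a Dirichlet datum, and $\Delta_r$ is the $r$-Laplacian. The dissipation density $\mathrm R(x,v)$ equals $\kappa(x)|v|$ for $v\le0$ and $\infty$ otherwise, so that $z$ can only decrease. Since the energy is nonconvex, solutions may jump in time, and a weak formulation is needed.

\subsection{Energetic and Visco-Energetic solutions for damage at a glance}
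Energetic solutions, in the sense of \cite{MT04}, were constructed for \eqref{pde} by \textsc{Mielke \& Roub\'\i\v cek} \cite{MR06} when $r>d$, and by \textsc{Thomas \& Mielke} \cite{TM10} for all $r>1$. Balanced Viscosity solutions were obtained in \cite{KRZ18}, for $r>d$ and $W$ quadratic in the strain.

The Visco-Energetic (VE) concept is due to \textsc{Minotti \& Savar\'e} \cite{MS18}; see \cite{DRST21} for its use in fracture. It describes the limits of the scheme
\begin{equation}\label{IM}\tag{$\mathrm{IM}_{\mathrm{VE}}$}
(u^n,z^n)\in\operatorname{Argmin}_{(u,z)}\big(\cE(t^n,u,z)+\sfd(z^{n-1},z)+\delta(z^{n-1},z)\big),
\end{equation}
where $\cE$ is the energy, $\sfd$ is the dissipation distance, and the \emph{viscous correction} $\delta$ does not depend on the time step. The existence theorem of \cite{MS18} requires a compatibility condition, which is usually checked by showing that $\delta=o(\sfd)$ for nearby stable states.

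\textsc{Rossi} \cite{Ros19} applied that theorem to \eqref{pde}, with corrections of the form
\begin{equation}\label{delta}
\delta(z,z')=\mu\|z-z'\|_{L^q(\Omega)}^\gamma,\qquad \mu>0,\quad q,\gamma\in(1,\infty).
\end{equation}
For the integral correction $\gamma=q$, existence is proved in \cite[Thm.~4.1]{Ros19} when $r>d$. Other powers are treated in \cite[Rmks.~4.2, 4.4]{Ros19}, under the conditions
\begin{equation}\label{old}
r>\frac{qd}{q+d},\qquad \gamma>\frac{q(d+1-d/r)}{q(1-d/r)+d}.
\end{equation}
To our knowledge, these are the best available results for \eqref{delta}. They exclude the ordinary Laplacian with the quadratic correction, $r=q=\gamma=2$, in every dimension $d\ge2$.

\subsection{Our results}
For $d\ge1$ and $r,q\in(1,\infty)$ set
\begin{equation}\label{exps}
m:=\max\Big\{r,1+\frac r2\Big\},\qquad
\alpha:=\frac r{m-1}=\min\Big\{2,\frac r{r-1}\Big\},\qquad
\gamma_0:=\frac{q(d+\alpha)}{q\alpha+d}.
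\end{equation}
In \textbf{Theorem \ref{thm:ex}} we prove that \eqref{IM} converges, up to subsequences, to VE solutions whenever
\begin{equation}\label{range}
\begin{cases}
\gamma\ge\gamma_0&\text{if } q(d-r)<md,\\
\gamma>q(1-r/d)&\text{if } q(d-r)\ge md.
\end{cases}
\end{equation}
Both thresholds lie strictly between $1$ and $q$. Hence \emph{the choice $\gamma=q$ is admissible for all $r>1$, $q>1$, and $d\ge1$}.

In \textbf{Theorem \ref{thm:non}} we construct, for every $\gamma\in(1,\gamma_0)$, admissible data for which \emph{no VE solution exists}. The first line of \eqref{range} is therefore necessary and sufficient for existence with general data. It applies to every pair $(r,q)$ allowed by \eqref{old}, because $m\ge r$. For example, if $d=3$ and $r=q=2$, then \eqref{old} asks for $\gamma>5/2$, while the exact condition is $\gamma\ge10/7$. We do not decide the remaining case $q(d-r)\ge md$, $\gamma_0\le\gamma\le q(1-r/d)$.

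For existence, we replace the comparison of $\delta$ and $\sfd$ on single increments by an estimate for sums of increments. Since damage softens the material, every stable state satisfies $-\Delta_rz\le\kappa$. Along a decreasing family of such functions, the convexity of the gradient term yields a telescoping bound for the gradients of the increments. The combination of stability and uniform convexity is familiar from the time-regularity results of \cite{MT04,TM10}; here only the gradient term has to be convex. The endpoint $\gamma=\gamma_0$ needs a further argument.

The counterexample is modeled on \textsc{Whitney}'s function \cite{Whi35}, which is not constant on an arc of critical points. We build an arc of stable states along which more energy is released than dissipated.

\smallskip\noindent\textbf{Plan of the paper.}
Section \ref{s:2} contains the setup and the statements. In Section \ref{s:3} we estimate monotone families of stable states. Sections \ref{s:4} and \ref{s:5} are devoted to existence and non-existence, respectively.

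\begin{notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\vee$, $\wedge$ for the pointwise maximum and minimum. Unmarked integrals are over $\Omega$. The positive constants $c,C$ may change from line to line. We set $F(P):=\frac1r|P|^r$ for $P\in\R^d$, so that $\Delta_rz=\operatorname{div}\D F(\nabla z)$.
\end{notation}

\section{Setup, definition, and main results}\label{s:2}

\subsection{The damage system}\label{ss:2.1}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, let $\Gamma_\D\subset\partial\Omega$ satisfy $\mathscr H^{d-1}(\Gamma_\D)>0$, and let $T>0$ and $p,r\in(1,\infty)$.

\smallskip\noindent\textbf{Ambient space:} we use the weak topologies on
\[
\mathcal U:=\{u\in W^{1,p}(\Omega;\R^d):u=0\text{ on }\Gamma_\D\},\qquad
Z:=\{z\in W^{1,r}(\Omega):0\le z\le1\}.
\]

\noindent\textbf{Energy functional:} with $\varepsilon(u)$ the symmetrized gradient and $\cJ(z):=\int F(\nabla z)$, let
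\[
\cE(t,u,z):=\int W\big(x,\varepsilon(u+w_\D(t)),z\big)+\cJ(z)-\langle\ell(t),u+w_\D(t)\rangle .
\]
We assume that $w_\D\in C^1([0,T];W^{1,\infty}(\Omega;\R^d))$, $\ell\in C^1([0,T];W^{1,p}(\Omega;\R^d)^*)$, and $\cE\not\equiv\infty$. The density $W:\Omega\times\R^{d\times d}_{\rm sym}\times[0,1]\to\R$ is measurable in $x$, continuous in $(e,z)$, convex and of class $C^1$ in $e$, and satisfies
\begin{subequations}\label{W}
\begin{align}
&W(x,e,z)\ge c_1|e|^p-C_1,\label{W1}\\
&|\D_eW(x,e,z)|\le c_2(W(x,e,z)+C_2),\label{W2}\\
&W(x,e,z)\le W(x,e,\tilde z)\le c_3(W(x,e,z)+C_3)\qquad\text{if }z\le\tilde z.\label{W3}
\end{align}
\end{subequations}

\noindent\textbf{Dissipation distance:} for some $\kappa\in L^\infty(\Omega)$ with $\kappa\ge\kappa_0>0$, we set $\sfd(z,z'):=\int\kappa(z-z')$ if $z'\le z$, and $\sfd(z,z'):=\infty$ otherwise.

\smallskip\noindent\textbf{The viscous correction:} $\delta$ is given by \eqref{delta}.

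\begin{remark}
This is the setting of \cite[Sec.~4]{Ros19}, which is drawn from \cite{TM10}. In the arXiv version of \cite{Ros19}, condition \eqref{W3} is printed with $\tilde z\le z$, which would make damage raise the stored energy. We read this as a misprint for the softening condition \eqref{W3}, which our proof uses.
\end{remark}

The sets $Z_M:=\{z\in Z:\cJ(z)\le M\}$ are compact, and on them the weak topology coincides with those of $L^1(\Omega)$ and $L^q(\Omega)$.

\subsection{Definition of Visco-Energetic solution}
The reduced energy, its elastic part, and the residual stability function are
\begin{gather*}
\cI(t,z):=\min_{u\in\mathcal U}\cE(t,u,z),\qquad \Phi(t,z):=\cI(t,z)-\cJ(z),\\
\Res(t,z):=\sup_{y\in Z}\big\{\cI(t,z)-\cI(t,y)-\sfd(z,y)-\delta(z,y)\big\}\ge0 .
\end{gather*}
We call $(t,z)$ \emph{stable} if $\Res(t,z)=0$.

A \emph{transition} from $z_-$ to $z_+$ is a nonincreasing continuous map $\vartheta:E\to Z$ on a compact set $E\subset\R$, with $\vartheta(\min E)=z_-$ and $\vartheta(\max E)=z_+$. Let $\mathfrak h(E)$ be the set of bounded components of $\R\setminus E$. The cost of $\vartheta$ at time $t$ is
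\[
\mathrm{Trc}(t,\vartheta,E):=\sfd(z_-,z_+)+\sum_{(s,s')\in\mathfrak h(E)}\delta(\vartheta(s),\vartheta(s'))+\sum_{s\in E\setminus\{\max E\}}\Res(t,\vartheta(s)).
\]
We denote by $\sfc(t,z_-,z_+)$ the infimum of these costs, and set $\Delta_\sfc(t,z_-,z_+):=\sfc(t,z_-,z_+)-\sfd(z_-,z_+)$.

\begin{definition}\label{def:VE}
Let $u:[0,T]\to\mathcal U$ be measurable and let $z:[0,T]\to Z$ be nonincreasing and bounded in $W^{1,r}(\Omega)$. The pair $(u,z)$ is a \emph{VE solution} if
\begin{itemize}
\item[-] $u(t)$ minimizes $\cE(t,\cdot,z(t))$ for every $t$;
\item[-] $(t,z(t))$ is stable for every $t$ outside the jump set of $z$;
\item[-] for every $t\in[0,T]$,
\end{itemize}
\begin{equation}\label{EVE}\tag{$\mathrm E_{\mathrm{VE}}$}
\begin{aligned}
\cI(t,z(t))+\sfd(z(0),z(t))&+\sum_{0<\tau\le t}\Delta_\sfc(\tau,z(\tau-),z(\tau))+\sum_{0\le\tau<t}\Delta_\sfc(\tau,z(\tau),z(\tau+))\\
&=\cI(0,z(0))+\int_0^t\partial_t\cE(\tau,u(\tau),z(\tau))\,d\tau .
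\end{aligned}
\end{equation}
\end{definition}

This is the definition of \cite{MS18} and \cite[Sec.~2.2]{Ros19}, written out for the present $\sfd$. Indeed, a curve has finite $\sfd$-variation exactly when it is nonincreasing, and its variation is then the distance between its end-points. Moreover, weakly continuous or weakly regulated curves on compact sets take values in some $Z_M$, so the $\sfd$-continuity conditions imposed there hold automatically.

\subsection{Existence and non-existence of Visco-Energetic solutions}

\begin{theorem}\label{thm:ex}
In the setting of Section \ref{ss:2.1}, assume \eqref{range}; for instance, let $\gamma=q$. Let $z_0\in Z$. Take partitions of $[0,T]$ with fineness tending to zero, and corresponding solutions of \eqref{IM} with $z^0=z_0$. Let $\overline z_k$ be their left-continuous piecewise constant interpolants.

Then there are a subsequence and a VE solution $(u,z)$ with $z(0)=z_0$ such that $\overline z_k(t)\rightharpoonup z(t)$ in $W^{1,r}(\Omega)$ for every $t\in[0,T]$. Furthermore,
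\[
u\in L^\infty(0,T;W^{1,p}(\Omega;\R^d)),\qquad z\in L^\infty(0,T;W^{1,r}(\Omega))\cap \mathrm{BV}([0,T];L^1(\Omega)).
\]
\end{theorem}

\begin{theorem}\label{thm:non}
Let $d$, $\Omega$, $\Gamma_\D$, $T$, $\mu$, $r$, $q$ be arbitrary as above, and let $1<\gamma<\gamma_0$. Then there are $W$, $\kappa$, $w_\D$, $\ell$ satisfying the assumptions of Section \ref{ss:2.1} with $p=2$, such that $z_0\equiv1$ is stable at $t=0$ but no VE solution satisfies $z(0)=z_0$. The density $W$ can be taken uniformly convex in $e$ and Lipschitz in $z$, and $\kappa$ constant.
\end{theorem}

\section{Monotone families of stable states}\label{s:3}

Let $\mathcal V:=W^{1,r}(\Omega)\cap L^\infty(\Omega)$. For $z,\phi\in\mathcal V$ and $P,\xi\in\R^d$ define
\begin{gather*}
\cG(z):=\cJ(z)-\int\kappa z,\qquad \Lambda_z(\phi):=\int\big(\kappa\phi-\D F(\nabla z)\cdot\nabla\phi\big),\\
B(P;\xi):=F(P+\xi)-F(P)-\D F(P)\cdot\xi .
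\end{gather*}
Then
\begin{equation}\label{taylor}
\cG(z-\phi)-\cG(z)=\Lambda_z(\phi)+\int B(\nabla z;-\nabla\phi).
\end{equation}
The function $B(P;\cdot)$ is convex and satisfies the standard bounds
\begin{equation}\label{B}
c\,(|P|+|\xi|)^{r-2}|\xi|^2\le B(P;\xi)\le C\,(|P|+|\xi|)^{r-2}|\xi|^2 .
\end{equation}
Like every integral functional of $(x,z,\nabla z)$, $\cG$ satisfies $\cG(y\vee z)+\cG(y\wedge z)=\cG(y)+\cG(z)$. If $z'\le z$, we apply this identity to $y\vee z'$ and $z$ and obtain
\begin{equation}\label{local}
\cG(y\vee z')-\cG(y\vee z)=\cG(z-\phi)-\cG(z),\qquad \phi:=y\vee z-y\vee z'\in[0,z-z'].
\end{equation}

We call $z\in\mathcal V$ a \emph{subsolution} if $\Lambda_z(\phi)\ge0$ for all $0\le\phi\in\mathcal V$. By \eqref{taylor}, this is equivalent to $\cG(z)\le\cG(y)$ for all $y\in\mathcal V$ with $y\le z$. Let $\mathcal S$ be the set of subsolutions in $Z$. The choice $\phi=z$ shows that $\cJ$ is bounded on $\mathcal S$.

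\begin{lemma}\label{l:sub}
If $(t,z)$ is stable, then $z\in\mathcal S$. The maximum of two subsolutions is a subsolution.
\end{lemma}

\begin{proof}
Let $0\le\phi\in\mathcal V$, $\lambda>0$, and $y:=(z-\lambda\phi)^+$. By \eqref{W3} we have $\Phi(t,y)\le\Phi(t,z)$, so stability gives
\[
\cJ(z)\le\cJ(y)+\sfd(z,y)+\delta(z,y)\le\cJ(z-\lambda\phi)+\lambda\int\kappa\phi+\mu\lambda^\gamma\|\phi\|_q^\gamma .
\]
Dividing by $\lambda$ and letting $\lambda\downarrow0$, we find $\Lambda_z(\phi)\ge0$.

If $z$ is a subsolution, then $\cG(y\vee z)=\cG(y)+\cG(z)-\cG(y\wedge z)\le\cG(y)$ for all $y\in\mathcal V$. For two subsolutions $z,z'$ and $y\le z\vee z'$, it follows that $\cG(z\vee z')=\cG(y\vee z\vee z')\le\cG(y)$.
\end{proof}

The next result takes the place of the compatibility condition of \cite{MS18}.

\begin{proposition}\label{p:key}
Assume \eqref{range}. Let $\mathcal K\subset\mathcal S$ be totally ordered and compact in $L^1(\Omega)$. For every $\epsilon>0$ there is $\rho>0$ such that every finite sequence $z_0\ge z_1\ge\dots\ge z_N$ in $\mathcal K$ satisfies
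\[
\sum_{i\,:\,\|z_{i-1}-z_i\|_1\le\rho}\|z_{i-1}-z_i\|_q^\gamma\le\epsilon .
\]
\end{proposition}

\subsection{Proof of Proposition \ref{p:key} above the threshold}\label{ss:3.1}
Let $\gamma_*\in(1,q)$ denote the threshold in \eqref{range}. For $f\in Z$ set
\[
Y(f):=\int\big(f^{m-r}|\nabla f|^r+f^m\big).
\]
This quantity is comparable to $\|f^{m/r}\|_{W^{1,r}}^r$.

\begin{lemma}\label{l:sum}
Let $z_0\ge\dots\ge z_N$ belong to $\mathcal S$, and set $f_i:=z_{i-1}-z_i$ and $B_i:=B(\nabla z_{i-1};-\nabla f_i)$. Let $\eta_i:\Omega\to[0,1]$ be measurable. Then, with $C$ depending only on $\Omega,r,\kappa$,
\begin{gather}
\sum_i\int B_i\le C,\qquad \sum_i\int(|\nabla z_{i-1}|+|\nabla f_i|)^rf_i\le C,\label{sum1}\\
\sum_i\int\eta_i^mf_i^{m-r}|\nabla f_i|^r\le C\Big(\sum_i\int\eta_iB_i\Big)^{\min\{1,r/2\}}.\label{sum2}
\end{gather}
In particular, $\sum_iY(f_i)\le C$.
\end{lemma}

\begin{proof}
By \eqref{taylor}, $\sum_i\int B_i\le\cG(z_N)-\cG(z_0)\le C$. Write $F_i:=F(\nabla z_i)$. The inequality $\Lambda_{z_{i-1}}(z_{i-1}f_i)\ge0$ and the convexity of $F$ give
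\begin{align*}
r\int f_iF_{i-1}&\le\int\kappa f_i+\int z_{i-1}\,\D F(\nabla z_{i-1})\cdot(\nabla z_i-\nabla z_{i-1})\\
&\le\int\kappa f_i+\int z_{i-1}(F_i-F_{i-1})
=\int\kappa f_i+\int(z_iF_i-z_{i-1}F_{i-1})+\int f_iF_i .
\end{align*}
We also have $F_i\le\frac{1+r}2F_{i-1}+CB_i$. Indeed, the first term suffices where $|\nabla f_i|\le c|\nabla z_{i-1}|$ with $c$ small, and the second suffices elsewhere by \eqref{B}. Inserting this inequality and summing, we obtain $\frac{r-1}2\sum_i\int f_iF_{i-1}\le C$, and then $\sum_i\int f_iF_i\le C$. This proves \eqref{sum1}.

If $r\ge2$, then $m=r$ and $|\nabla f_i|^r\le CB_i$, whence \eqref{sum2}. If $r<2$, then $m-r=1-r/2$, and \eqref{B} yields
\[
\eta_i^mf_i^{m-r}|\nabla f_i|^r\le C(\eta_iB_i)^{r/2}\big((|\nabla z_{i-1}|+|\nabla f_i|)^rf_i\big)^{1-r/2}.
\]
Now \eqref{sum2} follows from H\"older's inequality and \eqref{sum1}. For the last assertion, take $\eta_i=1$ and use $\sum_if_i^m\le1$.
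\end{proof}

Suppose that $q(d-r)<md$. We apply the Gagliardo--Nirenberg inequality to $g=f^{m/r}$:
\[
\|g\|_{qr/m}\le C\|g\|_{W^{1,r}}^{\theta}\|g\|_{r/m}^{1-\theta},\qquad
\theta=\frac{md(q-1)}{q(d(m-1)+r)}\in(0,1).
\]
(For Lebesgue exponents below $1$, it follows from the usual case by H\"older interpolation.) This reads $\|f\|_q\le CY(f)^{\theta/m}\|f\|_1^{1-\theta}$. Since $\theta/m+1-\theta=1/\gamma_0$, we get
\begin{equation}\label{GN}
\|f\|_q^{\gamma_0}\le C\,Y(f)^{\nu}\|f\|_1^{1-\nu}\quad\text{for all }f\in Z,\qquad \nu:=\gamma_0\theta/m\in(0,1).
\end{equation}
If instead $q(d-r)\ge md$, the bound $f\le1$ and the Sobolev inequality give $\|f\|_q^q\le\int f^{md/(d-r)}\le CY(f)^{d/(d-r)}$, that is, $\|f\|_q^{\gamma_*}\le CY(f)$.

In both cases, Lemma \ref{l:sum} implies $\sum_i\|f_i\|_q^{\gamma_*}\le C$. As $\|f_i\|_q\le\|f_i\|_1^{1/q}$, we conclude that
\begin{equation}\label{rate}
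\sum_{i\,:\,\|f_i\|_1\le\rho}\|f_i\|_q^\gamma\le C\rho^{(\gamma-\gamma_*)/q}\qquad\text{if }\gamma>\gamma_* .
\end{equation}
This proves the proposition for $\gamma>\gamma_*$, and in particular for $\gamma=q$. \qed

\subsection{Proof of Proposition \ref{p:key} at the threshold}
Now let $q(d-r)<md$ and $\gamma=\gamma_0$. We show that $\sum_i\int B_i$ becomes small once a small part of the swept volume is discarded, and then use \eqref{GN}.

\step{Step 1 (parameterization and weights):}
Between any two consecutive elements $z\ge z'$ of $\mathcal K$, insert the functions $z'\vee(z-\lambda)$, $\lambda\in[0,1]$. They lie in $\mathcal S$ by Lemma \ref{l:sub}. We may thus assume that $\mathcal K$ is a nonincreasing curve $(z_s)_{s\in[0,S]}$ with $\|z_s-z_{s'}\|_1=|s-s'|$. For $I=[s,s']$ write
\begin{gather*}
z_I:=z_s,\qquad f_I:=z_s-z_{s'},\qquad B_I:=B(\nabla z_I;-\nabla f_I),\\
\Sigma_I:=\{(x,\zeta):z_{s'}(x)<\zeta<z_s(x)\},\qquad \Sigma:=\Sigma_{[0,S]}.
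\end{gather*}
For a partition $\pi$ of $[0,S]$ let $f_\pi:=\max_{I\in\pi}f_I$. By \eqref{rate} with $q=\gamma=2$, we have $f_\pi\to0$ in $L^2(\Omega)$ as the fineness $|\pi|$ tends to $0$. By dominated convergence,
\begin{equation}\label{nojump}
\sum_{I\in\pi}\int f_I^{1+\sigma}g\le\int f_\pi^\sigma g\to0\quad\text{as }|\pi|\to0,\qquad\text{for all }\sigma>0,\ 0\le g\in L^1(\Omega).
\end{equation}

A \emph{weight} $\eta$ consists of a partition and a nonnegative function $\eta_I\in\mathcal V$ for each of its intervals. Subintervals inherit the same function, so weights can be added and compared on common refinements. Set $\hat\eta(x,\zeta):=\sum_I\eta_I(x)1_{\Sigma_I}(x,\zeta)$. For $\pi$ refining the partition of $\eta$, define
\[
\sfB_\pi(\eta):=\sum_{I\in\pi}\int\eta_IB_I,\qquad
\sfA_\pi(\eta):=\sum_{I\in\pi}\Lambda_{z_I}(\eta_If_I)+\sfB_\pi(\eta).
\]
Let $\sfA:=\limsup_\pi\sfA_\pi$ and $\sfB:=\limsup_\pi\sfB_\pi$, along the partitions directed by refinement. Each $\sfA_\pi$ is linear and monotone, and $\sfA_\pi(1)=\cG(z_S)-\cG(z_0)$. Hence $\sfA$ is finite, nonnegative, monotone, convex, and positively homogeneous.

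\step{Step 2 (weights from intermediate graphs):}
Let $\pi$ be a partition, and for $I\in\pi$ let $y_I\in Z$ satisfy $z_I-f_I\le y_I\le z_I$. Put $R:=\bigcup_{I}\{(x,\zeta):y_I(x)<\zeta<z_I(x)\}$. We claim that there are weights $\omega\le1$, with $\hat\omega$ arbitrarily close to $1_R$ in $L^2(\Sigma)$, such that
\begin{equation}\label{graphs}
\sfA(\omega)\le\sum_{I\in\pi}\big(\cG(y_I)-\cG(z_I)\big).
\end{equation}
Take a refinement $\pi'$ of $\pi$ and $M>0$. For $I'=[\sigma,\sigma']\in\pi'$ contained in $I\in\pi$, set
\[
\omega_{I'}:=1\wedge M(z_{\sigma'}-y_I)^+ .
\]
On $\Sigma_I$ we have $\hat\omega=0$ where $\zeta\le y_I$, and $\hat\omega=1$ where $\zeta\ge y_I+f_{\pi'}+1/M$. Thus $\hat\omega\to1_R$ as $|\pi'|\to0$ and $M\to\infty$.

Let $I''=[\tau,\tau']\subset I'$ and $\phi:=y_I\vee z_\tau-y_I\vee z_{\tau'}$. On $\{\omega_{I'}>0\}$ we have $\phi=f_{I''}$, and so $\nabla\phi=\nabla f_{I''}$ a.e.\ there. In particular $\phi\ge\omega_{I'}f_{I''}$ in $\Omega$. From \eqref{local} and \eqref{taylor} we infer
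\[
\cG(y_I\vee z_{\tau'})-\cG(y_I\vee z_\tau)\ge\Lambda_{z_\tau}(\omega_{I'}f_{I''})+\int\omega_{I'}B_{I''}.
\]
Sum over the intervals $I''$ of any refinement of $\pi'$. Within each $I$ the left-hand side telescopes to $\cG(y_I)-\cG(z_I)$, and \eqref{graphs} follows.

\step{Step 3 (a weight with small $\sfB$):}
Fix $\epsilon>0$. Let $\mathcal W$ be the set of weights $\eta\le1$ with $\|1-\hat\eta\|_{L^1(\Sigma)}<\epsilon$. Choose $\eta\in\mathcal W$ with $\sfA(\eta)\le\inf_{\mathcal W}\sfA+\epsilon$. We claim that
\begin{equation}\label{smallB}
\sfB(\eta)\le2\epsilon .
\end{equation}
Pick partitions $\pi_n$ refining that of $\eta$, with $|\pi_n|\to0$, $\sfB_{\pi_n}(\eta)\to\sfB(\eta)$, and $\limsup_n\sfA_{\pi_n}(\eta)\le\sfA(\eta)$.

By \eqref{B}, $B(P;t\xi)\le Ct^{\min\{2,r\}}B(P;\xi)$ for $t\in[0,1]$. We can therefore fix $\lambda\in(0,\frac12)$ such that $B(P;2\lambda\xi)\le\lambda B(P;\xi)$ for all $P,\xi$. The convexity of $B(P;\cdot)$ then gives
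\begin{equation}\label{split}
B\big(\nabla z_I;-\lambda\nabla(\eta_If_I)\big)\le\tfrac\lambda2\,\eta_IB_I+\tfrac12B(\nabla z_I;-2\lambda f_I\nabla\eta_I).
\end{equation}
The last term, integrated and summed over $I\in\pi_n$, tends to zero. To see this, let $h:=\max_I|\nabla\eta_I|\in L^r(\Omega)$, which does not depend on $n$. For $r\le2$ the term is at most $Cf_I^rh^r$, and \eqref{nojump} applies. For $r>2$ there is a further contribution, which vanishes by \eqref{sum1} and \eqref{nojump}:
\[
\sum_I\int|\nabla z_I|^{r-2}f_I^2h^2\le\Big(\sum_I\int|\nabla z_I|^rf_I\Big)^{1-2/r}\Big(\sum_I\int f_I^{1+r/2}h^r\Big)^{2/r}\to0 .
\]

Apply Step 2 to $\pi_n$ and $y_I:=z_I-\lambda\eta_If_I$, and call $R_n$ the corresponding set. By \eqref{taylor} and \eqref{split}, we obtain weights $\omega_n$ with $\|\hat\omega_n-1_{R_n}\|_{L^2(\Sigma)}\to0$ and
\begin{equation}\label{gain}
\limsup_n\sfA(\omega_n)\le\lambda\big(\sfA(\eta)-\tfrac12\sfB(\eta)\big).
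\end{equation}
The functions $1_{R_n}$ and $\lambda\hat\eta$ have the same integral over each vertical section of each $\Sigma_I$, $I\in\pi_n$. These sections have length at most $f_{\pi_n}(x)$. Testing with Lipschitz functions, we find $\hat\omega_n\rightharpoonup\lambda\hat\eta$ in $L^2(\Sigma)$.

By Mazur's lemma, there are convex combinations $\omega_n'$ of $(\omega_k)_{k\ge n}$ with $\hat\omega_n'\to\lambda\hat\eta$ strongly. They still satisfy \eqref{gain}. For large $n$, the weight $1\wedge(\omega_n'/\lambda)$ belongs to $\mathcal W$. Hence $\inf_{\mathcal W}\sfA\le\sfA(\eta)-\frac12\sfB(\eta)$, which proves \eqref{smallB}.

\step{Step 4 (conclusion):}
We have
\[
Y(\eta_If_I)\le C\int\big(\eta_I^mf_I^{m-r}|\nabla f_I|^r+f_I^m(1+h^r)\big),
\]
and likewise with $1-\eta_I$ in place of $\eta_I$. Lemma \ref{l:sum}, \eqref{nojump}, and \eqref{smallB} give
\[
\limsup_\pi\sum_{I\in\pi}Y(\eta_If_I)\le C\epsilon^{\min\{1,r/2\}},\qquad
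\limsup_\pi\sum_{I\in\pi}Y((1-\eta_I)f_I)\le C,
\]
with $C$ independent of $\epsilon$. Moreover, $\sum_I\|\eta_If_I\|_1\le S$ and $\sum_I\|(1-\eta_I)f_I\|_1<\epsilon$. Apply \eqref{GN} to $\eta_If_I$ and to $(1-\eta_I)f_I$, use H\"older's inequality for the sums, and let $\epsilon\downarrow0$. This yields $\lim_\pi\sum_{I\in\pi}\|f_I\|_q^{\gamma_0}=0$.

Finally, given $\epsilon>0$, choose $\pi_0$ such that this sum is at most $\epsilon/2$ for all refinements of $\pi_0$. Consider finitely many non-overlapping intervals of length at most $\rho$. Those with no node of $\pi_0$ in their interior belong to a single refinement of $\pi_0$. The others are at most $\#\pi_0$ in number, and each contributes at most $\rho^{\gamma_0/q}$. It suffices to take $\rho$ small. \qed

\section{Convergence of the time-incremental scheme}\label{s:4}

We follow the strategy of \cite{MS18}: the scheme gives an upper energy estimate, and stability gives a lower one. Since the compatibility condition of \cite{MS18} is not at our disposal, we give the whole argument.

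\subsection{Properties of the reduced energy}
As in \cite{DFT05,FM06}, we work with the maximal power
\[
\cP(t,z):=\max\{\partial_t\cE(t,u,z):u\text{ minimizes }\cE(t,\cdot,z)\}.
\]

\begin{lemma}\label{l:Phi}
Endow $Z$ with the $L^1$-topology. Then $\Phi$ is bounded, continuous, and Lipschitz in $t$ uniformly in $z$. The function $\cP$ is well defined, bounded, and upper semicontinuous, and
\begin{equation}\label{power}
\Phi(t',z)-\Phi(t,z)=\int_t^{t'}\cP(\tau,z)\,d\tau,\qquad
\liminf_{h\downarrow0}\frac{\Phi(t,z)-\Phi(t-h,z)}h\ge\cP(t,z).
\end{equation}
For every nonincreasing $z:[0,T]\to Z$ there is a bounded measurable $u:[0,T]\to\mathcal U$ such that, for all $t$, $u(t)$ minimizes $\cE(t,\cdot,z(t))$ and $\partial_t\cE(t,u(t),z(t))=\cP(t,z(t))$.
\end{lemma}

\begin{proof}
By \eqref{W} and Gronwall's lemma, for $|\xi|\le M$ and $z,z'\in[0,1]$ we have
\begin{equation}\label{dom}
|W(x,e+\xi,z')|+|\D_eW(x,e+\xi,z')|\le C_M\big(|W(x,e,z)|+1\big).
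\end{equation}
For $\xi\in L^\infty(\Omega;\R^{d\times d}_{\rm sym})$ and $l\in\mathcal U^*$ set
\[
\Psi(\xi,l,z):=\min_{u\in\mathcal U}\Big(\int W(x,\varepsilon(u)+\xi,z)-\langle l,u\rangle\Big).
\]
As $W$ is a Carath\'eodory integrand, bounded below and convex in $e$, the integral is lower semicontinuous under weak $L^1$-convergence of the strain and strong $L^1$-convergence of $z$ \cite{Iof77}. By \eqref{W1}, \eqref{dom}, and Korn's inequality, minimizers exist. For bounded $(\xi,l)$, their norms and elastic energies are bounded uniformly in $z$. Thus $\Psi$ is lower semicontinuous. It is upper semicontinuous by \eqref{dom} and dominated convergence with $u$ fixed. Hence $\Psi$ and $\Phi$ are continuous, and the set $\mathcal M$ of triples $(t,z,u)$ with $u$ minimizing $\cE(t,\cdot,z)$ is closed under weak convergence of $u$.

Put $\xi(t):=\varepsilon(w_\D(t))$. By \eqref{dom}, for each minimizer $u$ the function $\cE(\cdot,u,z)$ is $C^1$, with uniformly bounded derivative
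\[
\partial_t\cE(t,u,z)=\int\D_eW(x,\varepsilon(u)+\xi(t),z):\dot\xi(t)-\langle\dot\ell(t),u+w_\D(t)\rangle-\langle\ell(t),\dot w_\D(t)\rangle .
\]
For $(t,z,u)\in\mathcal M$, the function $\cE(\cdot,u,z)$ touches $\cI(\cdot,z)$ from above at $t$. This gives the Lipschitz bound and \eqref{power}.

The function $\lambda\mapsto\Psi(\xi(t)+\lambda\dot\xi(t),\ell(t),z)$ is convex. At $\lambda=0$ it is touched from above by the differentiable function obtained by freezing $u$. It is therefore differentiable at $0$, and its derivative is the integral in the last display. Pointwise convergence of convex functions implies convergence of these derivatives. Thus $\partial_t\cE$ is continuous on $\mathcal M$, so the maximum defining $\cP$ is attained and $\cP$ is upper semicontinuous.

Finally, the set of pairs $(t,u)$ with the properties in the last assertion is Borel and has nonempty sections. The von Neumann--Aumann theorem provides a measurable selection.
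\end{proof}

The proof of the next lemma uses the recovery sequence of \cite{TM10}.

\begin{lemma}\label{l:R}
The function $\Res$ is lower semicontinuous on each set $[0,T]\times Z_M$.
\end{lemma}

\begin{proof}
Let $(t_n,z_n)\to(t,z)$, let $y\in Z$ with $y\le z$, and let $\epsilon>0$. Put $y_n:=z_n\wedge(y-\epsilon)^+$ and $O_n:=\{z_n\ge(y-\epsilon)^+\}$. Then $y_n\to(y-\epsilon)^+$ in $L^1(\Omega)$. Since $\Omega\setminus O_n\subset\{z_n<z-\epsilon\}$, we have $|\Omega\setminus O_n|\to0$, and so $1_{O_n}\nabla z_n\rightharpoonup\nabla z$ in $L^r$. Consequently,
\[
\liminf_n\big(\cJ(z_n)-\cJ(y_n)\big)\ge\liminf_n\int_{O_n}F(\nabla z_n)-\cJ(y)\ge\cJ(z)-\cJ(y).
\]
Test $\Res(t_n,z_n)$ with $y_n$, let $n\to\infty$, and then let $\epsilon\downarrow0$. The terms $\Phi$, $\sfd$, $\delta$ converge, and we conclude by taking the supremum over $y$.
\end{proof}

\subsection{The lower energy estimate}
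For points $a=(t_a,z_a)$ and $b=(t_b,z_b)$, write $a\le b$ if $t_a\le t_b$ and $z_a\ge z_b$. We use the distance $|t_a-t_b|+\int\kappa|z_a-z_b|$. A \emph{chain} is a compact, totally ordered set $G\subset[0,T]\times Z_M$ whose projection onto $[0,T]$ is an interval. The increasing isometry $(t,z)\mapsto t-\int\kappa z$ identifies $G$ with a compact subset of $\R$.

For all but countably many times $t$ in that interval, $G$ contains exactly one point $(t,z(t))$. A \emph{hole} of $G$ is a pair $c<c'$ of consecutive points; it necessarily satisfies $t_c=t_{c'}$. For $a\le b$ in $G$ set
\begin{align*}
H(a,b)&:=\sum_{\text{holes }a\le c<c'\le b}\big(\delta(z_c,z_{c'})+\Res(c)\big),\\
\mathcal D(a,b)&:=\cI(b)-\cI(a)+\sfd(z_a,z_b)+H(a,b)-\int_{t_a}^{t_b}\cP(t,z(t))\,dt .
\end{align*}
Both quantities are additive along $G$.

\begin{lemma}\label{l:lower}
Assume \eqref{range}, and let $G$ be a chain with $\sum_{a\in G}\Res(a)<\infty$. Then all accumulation points of $G$ are stable, and $\mathcal D(a,b)\ge0$ for all $a\le b$ in $G$.
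\end{lemma}

\begin{proof}
Let $G'$ be the compact set of accumulation points of $G$. Since $\Res\to0$ along any sequence of distinct points of $G$, Lemma \ref{l:R} gives $\Res=0$ on $G'$.

\step{Step 1:} Suppose that no point of $G'$ lies strictly between $a$ and $b$. Then at most countably many points of $G$ do, so $t_a=t_b$. By the definition of $\Res$, we have $\mathcal D\ge0$ on each hole. Hence $\mathcal D(c,c')\ge0$ whenever only finitely many points lie between $c$ and $c'$. If $a$ is a limit from the right, let $c\downarrow a$ and use $\cI(a)\le\liminf\cI(c)$. If $b$ is a limit from the left, let $c'\uparrow b$ and use
\[
\cI(c')\le\cI(b)+\sfd(z_{c'},z_b)+\delta(z_{c'},z_b)+\Res(c')=\cI(b)+o(1).
\]
In all cases $\mathcal D(a,b)\ge0$.

\step{Step 2:} By Step 1 and additivity, we may assume $a,b\in G'$. Fix $\epsilon>0$. By Lemma \ref{l:sub}, Proposition \ref{p:key} applies to $\mathcal K:=\{z_c:c\in G'\}$ and provides $\rho>0$. Select points $a=a_0<\dots<a_N=b$ in $G'$ such that each pair $c<c'$ of successive selected points either is consecutive in $G'$ or satisfies $\|z_c-z_{c'}\|_1\le\rho$.

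For $h>0$ and $\sigma\in(0,h)$ let $T_\sigma:=(\sigma+h\mathbb Z)\cap(t_a+h,t_b)$. For almost every $\sigma$, each $t\in T_\sigma$ carries a single point of $G$, which then lies in $G'$. Add these points to the selection; the above alternative is preserved. On pairs that are consecutive in $G'$ we use Step 1. On the other pairs, the stability of $c$ gives
\[
\cI(c')-\cI(c)+\sfd(z_c,z_{c'})\ge\Phi(t_{c'},z_{c'})-\Phi(t_c,z_{c'})-\delta(z_c,z_{c'}).
\]
These $\delta$-terms add up to at most $\mu\epsilon$. The points $a_i$ affect only $O(N+1)$ intervals of the time grid. Since $\Phi$ is Lipschitz in time, summation yields
\[
\cI(b)-\cI(a)+\sfd(z_a,z_b)+H(a,b)\ge\sum_{t\in T_\sigma}\big(\Phi(t,z(t))-\Phi(t-h,z(t))\big)-C(N+1)h-\mu\epsilon .
\]
The average of the sum over $\sigma\in(0,h)$ is the integral of $h^{-1}(\Phi(t,z(t))-\Phi(t-h,z(t)))$ over $t_a+h<t<t_b$. Let $h\downarrow0$, using \eqref{power} and Fatou's lemma, and then let $\epsilon\downarrow0$.
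\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}}
\step{Step 1 (compactness):}
Discrete solutions exist by the direct method. Minimality of $z^n$ means that
\[
\Res(t^n,z^{n-1})=\cI(t^n,z^{n-1})-\cI(t^n,z^n)-\sfd(z^{n-1},z^n)-\delta(z^{n-1},z^n).
\]
Summing and using \eqref{power}, we obtain for every $j$
\begin{equation}\label{discrete}
\cI(t^j,z^j)+\sfd(z_0,z^j)+\sum_{n=1}^j\big(\delta(z^{n-1},z^n)+\Res(t^n,z^{n-1})\big)=\cI(0,z_0)+\sum_{n=1}^j\int_{t^{n-1}}^{t^n}\cP(t,z^{n-1})\,dt .
\end{equation}
The right-hand side is bounded, so all discrete states lie in one set $Z_M$.

Let $G_k$ be the set of points $(t^n,z^n)$ for the $k$-th partition. By the selection theorems of Helly and Blaschke, along a subsequence $\overline z_k(t)\to z(t)$ in $Z_M$ for all $t$, and $G_k\to G$ in the Hausdorff distance. The curve $z$ is nonincreasing, and $G$ is a chain containing its graph. The end-points of $G$ are $a_0:=(0,z_0)$ and $a_T:=(T,z(T))$. Since $G$ is closed and totally ordered, its first and last points at time $t$ are $(t,z(t-))$ and $(t,z(t+))$, with the conventions $z(0-)=z_0$ and $z(T+)=z(T)$.

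\step{Step 2 (energy identity on $G$):}
Finitely many distinct points of $G\setminus\{a_T\}$ are limits of points $(t^n,z^{n-1})$ with distinct indices $n$. Thus \eqref{discrete} and Lemma \ref{l:R} give $\sum_{a\in G}\Res(a)<\infty$, and Lemma \ref{l:lower} applies. If $t$ is not a jump time, then $(t,z(t))$ is an accumulation point of $G$, hence stable.

Let $c<c'$ be a hole of $G$. Consider the step of $G_k$ at which $t-\int\kappa z$ crosses the midpoint of its values at $c$ and $c'$. By Hausdorff convergence, the end-points of this step converge to $c$ and $c'$. Finitely many distinct holes correspond to distinct steps for large $k$. Therefore the lower limit of the full sum on the left of \eqref{discrete} is at least $H(a_0,a_T)$.

On the right of \eqref{discrete}, the state $z^{n-1}$ used at time $t$ converges to $z(t)$ unless $t$ is a jump time. Since $\cP$ is bounded and upper semicontinuous and $\cI$ is lower semicontinuous, we obtain $\mathcal D(a_0,a_T)\le0$. By Lemma \ref{l:lower} and additivity,
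\begin{equation}\label{D0}
\mathcal D(a,b)=0\qquad\text{for all }a\le b\text{ in }G.
\end{equation}

\step{Step 3 (the jump cost):}
Let $a\le b$ in $G$ with $t_a=t_b=t$. We claim that
\begin{equation}\label{cost}
\Delta_\sfc(t,z_a,z_b)=H(a,b).
\end{equation}
The part of $G$ between $a$ and $b$ is a transition. Each of its points other than $b$ is either the left end of a hole or an accumulation point, where $\Res=0$. Its cost is therefore $\sfd(z_a,z_b)+H(a,b)$.

Conversely, let $\vartheta:E\to Z$ be any transition from $z_a$ to $z_b$ with finite cost. Then $\widetilde G:=\{t\}\times\vartheta(E)$ is a chain on which $\Res$ is summable. Each hole $c<c'$ of $\widetilde G$ arises from the interval $(\max\vartheta^{-1}(z_c),\min\vartheta^{-1}(z_{c'}))\in\mathfrak h(E)$. Lemma \ref{l:lower} for $\widetilde G$, followed by \eqref{D0} for $G$, gives
\[
\mathrm{Trc}(t,\vartheta,E)\ge\cI(a)-\cI(b)=\sfd(z_a,z_b)+H(a,b).
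\]
This proves \eqref{cost}.

\step{Step 4 (conclusion):}
Every hole of $G$ occurs at a single time. By \eqref{cost}, $H(a_0,(t,z(t)))$ is thus the sum of the jump terms in \eqref{EVE}. With $u$ chosen as in Lemma \ref{l:Phi}, the identity $\mathcal D(a_0,(t,z(t)))=0$ is \eqref{EVE}. The stated summability holds because $u$ is bounded and $z$ is nonincreasing with values in $Z_M$. \qed

\section{A damage system without Visco-Energetic solutions}\label{s:5}

Throughout this section $1<\gamma<\gamma_0$.

\subsection{A foliation with fine structure}

\begin{lemma}\label{l:fol}
There are functions $\zeta_s\in C^1(\overline\Omega)$ and Borel functions $v_s:\Omega\to[0,1]$, $s\in[-1,2]$, with the following properties.
\begin{enumerate}
\item The map $(s,x)\mapsto\zeta_s(x)$ is continuous, and strictly decreasing in $s$, with $\zeta_{-1}\equiv1$ and $\zeta_2\equiv0$. Each $\nabla\zeta_s$ has compact support in $\Omega$, and $s\mapsto\D F(\nabla\zeta_s)$ is continuous into $C^1(\overline\Omega;\R^d)$.
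\item The map $s\mapsto v_s(x)$ is continuous and nondecreasing, $v_{-1}=0$, and $v_2=1_K$ for a set $K$ with $|K|>0$.
\item There are functions $\chi_s\ge0$, bounded in $L^{q/(q-\gamma)}(\Omega)$ uniformly in $s$, such that for $s<s'$
\begin{equation}\label{flat}
v_{s'}-v_s\le C(\zeta_s-\zeta_{s'}),\qquad v_{s'}-v_s\le C\chi_s\,(\zeta_s-\zeta_{s'})^\gamma\qquad\text{in }\Omega.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $\gamma<\gamma_0$ is equivalent to $\beta:=d(1-\gamma/q)/(\gamma-1)>\alpha$. Hence there are integers $L,n\ge2$ with
\begin{equation}\label{Ln}
(2L)^\alpha<n<\tfrac12L^\beta .
\end{equation}
Put $h_k:=n^{-k}(1+2^{-k})$ and $g_k:=h_k/n-h_{k+1}=(2n)^{-k-1}$.

\step{Step 1 (cubes):}
We first choose a function $b$ and a closed cube $Q^*\subset\Omega$. If $r\ge2$, let $b:=0$ and let $Q^*$ be arbitrary. If $r<2$, let $b\in C_c^\infty(\Omega;[0,\frac12])$ be radial in a ball, with radial derivative $-c\exp\big(-1/((\varrho-\varrho_1)(\varrho_2-\varrho))\big)$ for $0<\varrho_1<\varrho<\varrho_2$ and zero otherwise. Take $Q^*$ inside this open annulus. Then $\D F(\nabla b)$ is smooth and $\nabla b\ne0$ on $Q^*$.

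The cube $Q_0$ of generation $0$ is $Q^*$ shrunk by the factor $\frac12$ about its center, and we call $Q^*$ its \emph{cell}. Given a closed cube $Q$ of generation $k$, divide it into $L^d$ equal cells and shrink each about its center by the factor $1-2^{-k-1}$. The resulting cubes are the \emph{children} of $Q$. Cubes of generation $k$ have side comparable to $L^{-k}$. The set $K$ of points lying in a cube of every generation has positive measure.

For each cube $Q$ of generation $k$, choose a smooth $\psi_Q:\Omega\to[0,1]$, supported in the interior of its cell, with
\[
\psi_Q=1\text{ on }Q,\qquad |\D^j\psi_Q|\le C(2L)^{jk}\quad(j=1,2).
\]
The sets $\{\nabla\psi_Q\ne0\}$ are pairwise disjoint, over all generations.

\step{Step 2 (two monotone curves):}
We define continuous, piecewise affine curves $y^k_s$ and $v^k_s$, $s\in[0,1]$, together with \emph{active intervals} of generation $k$. Each active interval carries a cube $Q$ of generation $k$. On it, $y^k$ and $v^k$ are affine, with increments $h_k\psi_Q$ and $n^{-k}1_{K\cap Q}$. We start from $y^0_s:=sh_0\psi_{Q_0}$ and $v^0_s:=s1_K$, with the active interval $[0,1]$.

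To pass to generation $k+1$, we modify the curves only in the active intervals of generation $k$. Divide such an interval, with cube $Q$, into $n$ equal rounds, and each round into $1+L^d$ equal parts. On the first part of each round, $v^{k+1}$ is constant and $y^{k+1}$ has the increment
\begin{equation}\label{passive}
\frac{h_k}n\psi_Q-h_{k+1}\sum_{Q'\text{ child of }Q}\psi_{Q'}\ \ge\ g_k\psi_Q .
\end{equation}
The other $L^d$ parts are active intervals of generation $k+1$, one for each child. The total increments over the original interval are unchanged.

The curves $y^k$, $v^k$, and $y^k-v^k$ are nondecreasing in $s$, and $y^k$, $v^k$ change by at most $h_k$ in the next generation. They therefore converge uniformly to continuous curves $y$ and $v$, with $y_0=v_0=0$, $y_1=2\psi_{Q_0}$, $v_1=1_K$, and
\begin{equation}\label{lip}
0\le v_{s'}-v_s\le y_{s'}-y_s\qquad(s<s').
\end{equation}
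By construction, $y_s=\sum_Qc_Q(s)\psi_Q$, where the coefficients are continuous and $|c_Q|\le Cn^{-k}$ for $Q$ of generation $k$.

\step{Step 3 (flatness of $v$ with respect to $y$):}
Let $k(s,x)$ be the least $k\ge0$ such that $s$ is not interior to an active interval of generation $k$ whose cube contains $x$. The set $\{x:k(s,x)>k\}$ lies in a single cube of generation $k$. Define $\chi_s(x):=g_{k(s,x)}^{1-\gamma}$, with the value $\infty$ if no such $k$ exists. By \eqref{Ln},
\[
\|\chi_s\|_{q/(q-\gamma)}\le C\sum_{k\ge0}(2n)^{k(\gamma-1)}L^{-kd(1-\gamma/q)}<\infty .
\]
Suppose that $v_{s'}(x)>v_s(x)$ and that $k=k(s,x)$ is finite. The function $v_\cdot(x)$ grows only in active intervals of generation $k$ whose cube contains $x$, and it is constant on the first part of each of them. None of them contains $s$ in its interior. Hence $[s,s']$ contains the whole first part of one of them, and \eqref{passive} gives $y_{s'}(x)-y_s(x)\ge g_k$. Together with \eqref{lip}, this proves
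\begin{equation}\label{flaty}
v_{s'}-v_s\le\chi_s\,(y_{s'}-y_s)^\gamma .
\end{equation}

\step{Step 4 (regularity and completion):}
For small $\epsilon\in(0,\frac14)$, the map $s\mapsto\D F(\nabla(b+\epsilon y_s))$ is continuous into $C^1$. Indeed, if $r\ge2$, the disjointness of the sets $\{\nabla\psi_Q\neq0\}$ gives
\[
\D F(\nabla y_s)=\sum_Q|c_Q(s)|^{r-2}c_Q(s)\,\D F(\nabla\psi_Q).
\]
The contribution of generation $k$ has $C^1$-norm at most $Cn^{-k(r-1)}(2L)^{kr}$, which is summable because $n>(2L)^{r/(r-1)}$. If $r<2$, then $n>(2L)^2$, so $s\mapsto y_s$ is continuous into $C^2$. For small $\epsilon$, the gradient of $b+\epsilon y_s$ does not vanish on $Q^*$, and $\D F$ is smooth away from $0$. Outside $\operatorname{supp}\psi_{Q_0}$ we have $y_s=0$.

Now set
\[
\tilde y_s:=\begin{cases}(1+s)b,&s\in[-1,0],\\ b+\epsilon y_s,&s\in[0,1],\\ (2-s)(b+\epsilon y_1)+s-1,&s\in[1,2],\end{cases}
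\qquad\zeta_s:=1-\tfrac14(\tilde y_s+s+1).
\]
Extend $y_s$, $v_s$, $\chi_s$ as constants in $s$ outside $[0,1]$. Properties (1) and (2) hold, by the homogeneity of $\D F$. Since $\zeta_s-\zeta_{s'}\ge\frac\epsilon4(y_{s'}-y_s)$, property (3) follows from \eqref{lip} and \eqref{flaty}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:non}}
The map $(x,s)\mapsto(x,\zeta_s(x))$ is a homeomorphism from $\overline\Omega\times[-1,2]$ onto $\overline\Omega\times[0,1]$. We may therefore define
\[
a(x,\zeta_s(x)):=\Delta_r\zeta_s(x),\qquad V(x,z):=\int_0^za(x,\zeta)\,d\zeta,\qquad U(x,\zeta_s(x)):=\sigma(1-v_s(x)),
\]
with $\sigma>0$. The function $a$ is continuous; let $\varpi$ be its modulus of continuity. The function $U$ is Borel, and it is nondecreasing and Lipschitz in its second argument. By \eqref{flat} and H\"older's inequality, we can fix $\sigma$ so small that
\begin{equation}\label{Uflat}
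\int\big(U(x,\zeta_s)-U(x,z)\big)\le C\sigma\int\chi_s(\zeta_s-z)^\gamma\le\delta(\zeta_s,z)\qquad\text{for all $s$ and all $z\in Z$, }z\le\zeta_s .
\end{equation}

\step{Step 1 (the leaves are minimizers):}
Let $\cE_0(z):=\cJ(z)+\int V(x,z)$. We claim that
\begin{equation}\label{calib}
\cE_0(\zeta_s)=0\le\cE_0(z)\qquad\text{for all }s\in[-1,2],\ z\in Z .
\end{equation}
This is Weierstrass' theorem on fields of extremals, see e.g.\ \cite{CEF22}. We include a proof, since our field is only continuous in $s$. The convexity of $\cJ$ and an integration by parts give
\begin{equation}\label{crit}
\cE_0(\zeta_s+\phi)-\cE_0(\zeta_s)\ge-\varpi(\|\phi\|_\infty)\|\phi\|_1\qquad\text{if }\zeta_s+\phi\in Z .
\end{equation}
Apply \eqref{crit} in both directions to consecutive leaves of a partition of $[-1,2]$, sum, and refine the partition. This shows that $\cE_0(\zeta_s)$ is constant, hence equal to $\cE_0(0)=0$.

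For $z\in Z$ and $s<s'$, identity \eqref{local} for $\cE_0$ and \eqref{crit} yield
\[
\cE_0(z\vee\zeta_{s'})-\cE_0(z\vee\zeta_s)\ge-\varpi(\|\zeta_s-\zeta_{s'}\|_\infty)\|\zeta_s-\zeta_{s'}\|_1 .
\]
Summing and refining again, we find $\cE_0(z)\ge\cE_0(1)=0$.

\step{Step 2 (the data):}
Choose a nonnegative $\varphi\in C_c^2(\R)$ with $\varphi(0)=\varphi'(0)=0$ and $|\varphi''|\le\frac12$, which is a positive constant on each interval $I_j:=(2\cdot4^{-j},3\cdot4^{-j})$, $j\ge1$. A sum of small bump functions with disjoint supports will do. With $\mathrm e_1$ the first coordinate vector, set
\begin{gather*}
\kappa:=1+\max|a|,\qquad w_\D(t,x):=t\,x_1\mathrm e_1,\qquad\langle\ell(t),u\rangle:=t\int\varepsilon_{11}(u),\\
W(x,e,z):=\tfrac12|e|^2+z\,\varphi(e_{11})+\kappa z+V(x,z)+U(x,z).
\end{gather*}
This density is uniformly convex in $e$, and nondecreasing and Lipschitz in $z$. Both $W-\frac12|e|^2$ and $\D_eW-e$ are bounded. Hence the assumptions of Section \ref{ss:2.1} hold with $p=2$.

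The part of $\cE(t,u,z)$ that depends on $u$ is $\int\big(\frac12|\varepsilon(u)|^2+z\varphi(t+\varepsilon_{11}(u))\big)$. If $\varphi'(t)=0$, it is minimized by $u=0$. Thus
\begin{equation}\label{Iexpl}
\cI(t,z)=\cE_0(z)+\int\big(U(x,z)+(\kappa+\varphi(t))z\big)-\tfrac12t^2|\Omega|\qquad\text{for $t=0$ and for $t\in I_j$.}
\end{equation}

\step{Step 3 (all leaves are stable at $t=0$):}
For $z\le\zeta_s$, we deduce from \eqref{Iexpl}, \eqref{calib}, and \eqref{Uflat} that $\cI(0,\zeta_s)-\cI(0,z)-\sfd(\zeta_s,z)\le\delta(\zeta_s,z)$. Hence every $(0,\zeta_s)$ is stable, including $(0,1)$. The transition $s\mapsto\zeta_s$ on $E=[-1,2]$ has no holes and no residual cost. Therefore
\begin{equation}\label{cheap}
\sfc(0,1,0)=\kappa|\Omega|<\kappa|\Omega|+\sigma|K|=\cI(0,1)-\cI(0,0).
\end{equation}

\step{Step 4 (only $z=0$ is stable at $t\in I_j$):}
Suppose that $(t,z)$ is stable with $t\in I_j$ and $z\ne0$. The continuous function $s\mapsto\|(z-\zeta_s)^+\|_\infty$ vanishes at $s=-1$ and is positive at $s=2$. We can thus choose $s$ such that $f:=(z-\zeta_s)^+\ne0$ and $\varpi(\|f\|_\infty)<\varphi(t)$.

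For $\lambda\in(0,1)$, test stability with $z-\lambda f\in Z$. As $U$ is nondecreasing, \eqref{Iexpl} gives
\[
\cE_0(z)-\cE_0(z-\lambda f)+\lambda\varphi(t)\int f\le\mu\lambda^\gamma\|f\|_q^\gamma .
\]
Divide by $\lambda$ and let $\lambda\downarrow0$. By the monotonicity of $\D F$ we have $\D F(\nabla z)\cdot\nabla f\ge\D F(\nabla\zeta_s)\cdot\nabla f$. Integrating by parts, we reach the contradiction
\[
0\ge\int\big(\D F(\nabla z)\cdot\nabla f+(a(x,z)+\varphi(t))f\big)\ge\int\big(a(x,z)-a(x,\zeta_s)+\varphi(t)\big)f>0 .
\]

\step{Step 5 (conclusion):}
Let $(u,z)$ be a VE solution with $z(0)=1$. Its jump set is countable, so by Step 4 every interval $I_j\subset[0,T]$ contains a time at which $z$ vanishes. By monotonicity, $z(t)=0$ for all $t>0$. Letting $t\downarrow0$ in \eqref{EVE}, we obtain $\cI(0,0)+\sfc(0,1,0)=\cI(0,1)$. This contradicts \eqref{cheap}. \qed

\end{document}
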